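\documentclass[aps,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{bm,amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand*{\D}{{\rm d}}
\newcommand*{\mpl}{M_{\rm Pl}}
\newcommand*{\cH}{{\cal H}}
\newcommand*{\cN}{{\cal N}}
\newcommand*{\cO}{{\cal O}}
\newtheorem{result}{Result}
\begin{document}

\title{On the gauge dependence of scalar-induced gravitational waves beyond second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the comparison of scalar-induced gravitational waves in different gauges from second order to every order $n$ of perturbation theory, for a perfect fluid with a constant equation-of-state parameter $0<w\le1$. The freely propagating part of the wave is the same at all orders in the Newtonian, comoving, uniform curvature, uniform density, and synchronous gauges. The full tensor perturbation behaves differently. At fixed generic scalar momenta, the Newtonian and uniform curvature gauges agree at late times if and only if $w<n/[3(n-2)]$. We then integrate over the momenta, resonances included, with an infrared cutoff. The $n$-fold convolution term of the energy density is asymptotically the same in these two gauges for all $n$ and all $w<1$, in any frequency band containing the sound resonance. The condition on the band can be dropped if $w<(n+2)/[9(n-2)]$. For $w=1$ the agreement known at second order fails at every higher order: relative to a free wave, the difference tends to a positive constant for $n=3$ and diverges for $n\ge4$.
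\end{abstract}
\maketitle

\section{Introduction}

Density perturbations generate gravitational waves (GWs) through the nonlinearity of the Einstein equations~\cite{Ananda,Baumann}, and these induced GWs have become an important probe of the primordial spectrum on small scales~\cite{Review}. The amplitudes relevant to primordial black holes are large. The leading, second-order calculation is therefore being supplemented by third-order ones~\cite{Yuan19,Zhou21,Zhou26}, by arguments at arbitrary order~\cite{Yuan26}, and by simulations in full general relativity~\cite{Ning}.

Beyond linear order the tensor perturbation depends on the gauge, and the effect can be large~\cite{Hwang}. Tomikawa and Kobayashi~\cite{TK} compared three gauges at second order for a constant equation-of-state parameter $w$. They found that the comoving gauge overshoots the Newtonian one, whereas the uniform curvature gauge reproduces it for $w>0$. The latter fact was derived for $w=1/3$ and observed numerically for other values. The second-order problem is now well understood. Further gauges were compared in Refs.~\cite{DeLuca,Inomata,Lu20}. Dom\`enech and Sasaki~\cite{DS} showed for general $w>0$ that gauges which are well behaved inside the horizon agree, and Dom\`enech, Pi, and Wang~\cite{DPW} identified the measured strain with the Newtonian gauge tensor perturbation. Most recently, Lu~\cite{Lu26} proved for $0<w<1$ that the free part of the second-order wave is the same in a wide class of gauges, including the comoving one (see also Ref.~\cite{Yuan25}).

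To our knowledge, gauges have been compared beyond second order only in simulations of a radiation fluid~\cite{Ning}. The second-order argument for agreement rests on the decay of the linear gauge parameter. At higher orders the gauge parameter need not decay, because the fluid velocity grows for $w>1/3$ and because sound waves interact resonantly. This leaves three questions:
\begin{itemize}
\item Is there a part of the $n$-th order wave on which all the usual gauges agree?
\item For which $n$ and $w$ do the Newtonian and uniform curvature gauges agree at fixed scalar momenta?
\item Does the answer change when the momenta are integrated across the resonances?
\end{itemize}
We answer them analytically. The explicit $n$-th order source is not needed, since its structure is enough to bound the solution by induction. The main tool is a mean-square estimate that remains valid at the resonances. It is complemented by explicit lower bounds.

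In Sec.~II we define the energy density at order $n$. Section~III gives the field equations and the gauge transformation in a form valid at all orders. The gauges are compared in Sec.~IV, and Sec.~V collects the conclusions and their limitations.

\section{Induced Gravitational Waves at Arbitrary Order}

As in Ref.~\cite{TK}, we describe an irrotational fluid with $p=w\rho$ by a scalar field $\phi$ with the Lagrangian $P\propto X^{(1+w)/2w}$, where $X=-(\partial\phi)^2/2$. Unless stated otherwise, $0<w\le1$. The sound speed is $c_s=\sqrt w$, and the background is
\begin{align}
a=\eta^{1+b},\qquad \cH=\frac{a'}{a}=\frac{1+b}{\eta},\qquad b:=\frac{1-3w}{1+3w}\in[-1/2,1).
\end{align}
We write the metric as
\begin{align}
\D s^2=a^2\left[-e^{2\Phi}\D\eta^2+e^{-2\psi}(e^h)_{ij}(\D x^i+B^i\D\eta)(\D x^j+B^j\D\eta)\right],\qquad B^i=\partial_i\chi+V_i,
\end{align}
with $V_i$ transverse and $h_{ij}$ transverse and traceless (TT). The Newtonian (N), uniform curvature (U), and comoving gauges are defined by $\chi=0$, $\psi=0$, and $\delta\phi=0$, respectively. Different gauges always describe the same spacetime. In the Newtonian gauge we write $\psi=\Psi$ and $\theta:=\delta\phi/\bar\phi'$, and we let $\gamma$ stand for any of $\Phi,\Psi,V,h$.

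Every perturbation is expanded in the primordial amplitude $A(\bm q)$,
\begin{align}
F(\eta,\bm x)=\sum_{n\ge1}\frac1{n!}\int\prod_{i=1}^n\left[\frac{\D^3q_i}{(2\pi)^{3/2}}A(\bm q_i)e^{i\bm q_i\cdot\bm x}\right]F_{1\cdots n}(\eta),
\end{align}
with symmetric kernels. For a nonempty set $S\subset\{1,\dots,n\}$, we denote by $F_S$ the kernel with the momenta in $S$, and put
\begin{align}
\bm k_S=\sum_{i\in S}\bm q_i,\qquad k_S=|\bm k_S|,\qquad m=|S|.
\end{align}
We write $k$ for $k_S$ when the set is clear. Products obey $(FG)_S=\sum_{I\sqcup J=S}F_IG_J$, the sum being over ordered splittings into nonempty sets. This is the bookkeeping of the perturbiner method~\cite{Rosly,Gomez}.

The Newtonian gauge constraints contain factors $1/k_S^2$, which are not square integrable. We therefore fix $0<k_0<K$ and work in the domain
\begin{align}
D_S=\{q_i\le K\ \text{for all } i\in S,\quad k_I\ge k_0\ \text{for all nonempty } I\subset S\}.
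\end{align}
At first order we take the regular adiabatic mode, with no tensor perturbation. At higher orders we assume only that $\Psi_S,\Psi_S',h_S,h_S'$ at some time $\eta_0>0$ are bounded on $D_S$ and covariant under rotations. The usual growing-mode solution is of this kind.

Let $A$ be Gaussian, with a continuous dimensionless spectrum ${\cal P}(q)$ that vanishes for $q\ge K$. We take $\rho_{\rm GW}=(\mpl^2/8a^2)\langle h_{ij}'h_{ij}'+\partial_lh_{ij}\partial_lh_{ij}\rangle$ and select a frequency band with a continuous window $W(k)\ge0$. Contracting all $n$ amplitudes of one $h$ with those of the other gives the contribution $\Omega^{(n)}_{\rm GW}=E/(24a^2\cH^2)$ to the density parameter, where
\begin{align}
E[h]=\frac{a^2}{n!}\int_{D_{1\cdots n}}\prod_{i=1}^n\left[\frac{\D^3q_i}{4\pi q_i^3}{\cal P}(q_i)\right]W(k)\left(|h'_{1\cdots n}|^2+k^2|h_{1\cdots n}|^2\right).
\label{E}
\end{align}
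We assume that the weight does not vanish identically in the interior of the domain. For a free wave, $E$ tends to a constant. We write $E_{\rm N}$ and $E_{\rm U}$ for its values in the two gauges, and note that $\sqrt{E}$ obeys the triangle inequality.

For $n=2$, Eq.~\eqref{E} is the usual energy density. For $n=3$ it is, apart from the cutoff, the entire autocorrelation of the third-order wave, because isotropy forbids a tensor linear in $A$. For every $n$ it is the complete leading term of the spectrum at $k\ge(n-1)K+k_0$. Fewer than $n$ modes cannot reach such wavenumbers, and the cutoff is inactive there.

\section{Field Equations and Gauge Transformations}

In the Newtonian gauge the Einstein equations for the set $S$ can be arranged as
\begin{align}
&\Psi''+3(1+w)\cH\Psi'+wk^2\Psi=\cN,\label{eqPsi}\\
&h''+2\cH h'+k^2h=\cN,\label{eqh}\\
&\Phi-\Psi=\cN,\qquad V=\cN,\qquad \tfrac32(1+w)\cH^2\theta-\Psi'-\cH\Phi=\cN,\label{constraints}\\
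&k^2\Psi+3\cH(\Psi'+\cH\Phi)+\frac{3(1+w)}{2w}\cH^2\left[\theta'+(1-3w)\cH\theta-\Phi\right]=\cN.\label{ham}
\end{align}
The left-hand sides are those of linear theory. The symbol $\cN$ denotes nonlinear terms, different at each occurrence. It is a finite sum of terms
\begin{align}
c(\bm q)\,\eta^{-r}F_{S_1}\cdots F_{S_l},\qquad l\ge2,
\label{N}
\end{align}
where the $S_j$ partition $S$, the coefficient $c$ is bounded on $D_S$, and the factors may carry time derivatives. In each term,
\begin{align}
\text{either all factors are $\gamma$ and $r\ge0$,}\quad\text{or the factors are $\gamma$ and $\theta$, and $r\ge2$.}
\label{structure}
\end{align}
Indeed, $a^2G^\mu{}_\nu$ contains only $\gamma$ and powers of $\cH$, while $a^2T^\mu{}_\nu/\mpl^2$ is $\cH^2$ times a function of $\gamma$ and $\partial_\mu\delta\phi/\bar\phi'$. The projections onto scalar, vector, and tensor parts only divide by powers of $k_S$. In Eq.~\eqref{eqh}, the only term quadratic in $\theta$ and free of $\gamma$ is $6(1+w)\cH^2[\partial_i\theta\partial_j\theta]^{\rm TT}$.

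We also need the fluid equation. In flat space, with $\phi=\eta+\theta$, it reads
\begin{align}
\partial_\mu\left(Y^{(1-w)/2w}\partial^\mu\phi\right)=0,\qquad Y=(1+\theta')^2-(\nabla\theta)^2.
\label{flatfluid}
\end{align}
To second order this is $(1+2\theta')(\theta''-w\nabla^2\theta)=(1-w)[(\nabla\theta)^2]'$. Restoring the expansion and the metric, and dividing by $1+2\theta'$, we obtain
\begin{align}
\theta''+\frac{2b}{\eta}\theta'-\frac{2b}{\eta^2}\theta-w\nabla^2\theta-\Phi'-3w\Psi'=(1-w)\left[(\nabla\theta)^2\right]'+{\cal R}.
\label{fluid}
\end{align}
Each term of ${\cal R}$ is nonlinear, and it contains $\gamma$, a factor $1/\eta$, or at least three factors of $\theta$.

Now let the Newtonian coordinates be $(\eta+T,x^i+\xi^i)$ in terms of the coordinates of another gauge G. The new spatial metric is exactly
\begin{align}
g_{ij}^{\rm G}=a^2(\eta+T)\left[e^{-2\Psi}(e^{h^{\rm N}})_{kl}\,J^k_iJ^l_j-e^{2\Phi}\partial_iT\partial_jT\right],\qquad J^k_i=\delta^k_i+\partial_i\xi^k+V^k\partial_iT,
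\end{align}
with the Newtonian fields evaluated at the shifted point. Its logarithm is
\begin{align}
\left[\ln(g^{\rm G}/a^2)\right]_{ij}=2\left[(1+b)\ln(1+T/\eta)-\Psi\right]\delta_{ij}+h^{\rm N}_{ij}+2\partial_{(i}\xi_{j)}+Z_{ij},\qquad
Z_{ij}=-\partial_iT\partial_jT+M_{ij}.
\label{log}
\end{align}
Here $M$ is a power series with constant coefficients in $\gamma$, $T$, $\xi$, and their derivatives. Each of its terms has at least two factors, and it contains $\gamma$, $\xi$, or at least four factors of $\partial T$. We define $h^{\rm G}$ as the TT part of Eq.~\eqref{log}, so that
\begin{align}
h^{\rm G}_S-h_S^{\rm N}=Z_S^{\rm TT}.
\label{shift}
\end{align}
At second order this is the known transformation law~\cite{DS}.

In the uniform curvature gauge, the left-hand side of Eq.~\eqref{log} is itself TT. A symmetric tensor decomposes uniquely into a multiple of $\delta_{ij}$, a symmetrized gradient, and a TT part. Hence
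\begin{align}
(1+b)\left[\ln(1+T/\eta)\right]_S=\Psi_S+L_1(Z_S),\qquad \xi_S=L_2(Z_S),
\label{recursion}
\end{align}
where $L_1$ and $L_2$ are time-independent linear maps, bounded on $D_S$. Since $Z_S$ involves only proper subsets of $S$, these equations determine the transformation order by order.

\section{The Gauge Dependence}

In what follows, $F\lesssim\eta^p$ means $|F|\le C\eta^p$ for large $\eta$. The constant may depend on $n$, $w$, the cutoffs, and the data, but not on $\eta$.

\subsection{Newtonian Gauge}

For $y=\eta^{2+b}\Psi_S$ and $y=ah_S$, Eqs.~\eqref{eqPsi} and~\eqref{eqh} take the form
\begin{align}
y''+\left(\kappa^2k^2+\frac{\rm const}{\eta^2}\right)y=f,
\label{osc}
\end{align}
with $\kappa=c_s$ and $\kappa=1$, respectively. The homogeneous solutions are given by Hankel functions, $u_\pm=e^{\pm i\kappa k\eta}[1+O(1/\eta)]$. We estimate $y$ in three different senses.

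\emph{Uniformly in the momenta.} The Green's function and its derivative are bounded on $D_S$, so
\begin{align}
|y|+|y'|\lesssim1+\int_{\eta_0}^\eta|f(s)|\,\D s.
\label{estU}
\end{align}

\emph{In mean square.} Let $\|F_S\|$ be the norm in $L^2(D_S)$. We claim that a source $f=c(\bm q)\eta^{r}F_{S_1}\cdots F_{S_l}$, with $l\ge2$, bounded $c$, and rotationally covariant factors, gives
\begin{align}
\|y\|^2+\|y'\|^2\lesssim1+\int_{\eta_0}^\eta s^{2r}\prod_{j}\|F_{S_j}(s)\|^2\,\D s.
\label{estL}
\end{align}
The Green's function is a sum of products $u_\pm(\eta)u_\mp(s)$, so it suffices to bound $\int u_\pm f\,\D s$. For any function $g(s)$ independent of $k$,
\begin{align}
\int_{k_0}^{nK}\D k\left|\int_{\eta_0}^\eta u_\pm(s)g(s)\,\D s\right|^2\lesssim\int_{\eta_0}^\eta|g(s)|^2\D s.
\label{planch}
\end{align}
This follows from Plancherel's theorem for the exponential in $u_\pm$, and from the Cauchy--Schwarz inequality for the $O(1/s)$ remainder.

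To vary $k$ without changing the time dependence of the source, we rotate all momenta in $S_1$ rigidly. First bound $|c|$ by a constant. Then enlarge $D_S$, keeping only the conditions that define each $D_{S_j}$, together with $k_{S\setminus S_1}\ge k_0$ and $k\ge k_0$. The measure and all conditions but the last are invariant under the rotation, so we may average the integrand over rotations. The components of $F_{S_1}$ are merely mixed by a time-independent orthogonal matrix, and the other factors do not change. Meanwhile, $k$ is distributed with the density $k/(2k_{S_1}k_{S\setminus S_1})\le nK/(2k_0^2)$. Equation~\eqref{planch} thus applies to each product of components. The remaining momentum integrals factorize, which proves Eq.~\eqref{estL}.

\emph{At fixed momenta.} Let $\cO^p$ be the class of smooth functions whose $j$-th derivative is $O(\eta^{p-j})$ for all $j\ge0$. We call a kernel \emph{admissible} if it is a finite sum
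\begin{align}
F_S=\sum_\omega e^{i\omega\eta}f_\omega(\eta),\qquad \omega=\sum_j\kappa_jk_{S_j},\qquad \kappa_j\in\{0,\pm c_s,\pm1\},
\label{adm}
\end{align}
where $\{S_j\}$ ranges over the partitions of $S$ and each $f_\omega$ lies in some $\cO^p$. The functions $k_I$ are linearly independent, since each is singular on its own subspace $\bm k_I=0$, and they are analytic elsewhere. Outside a closed set of measure zero, two frequencies therefore coincide only if they are the same linear combination of the $k_I$. We call such momenta \emph{generic}. A product of two or more admissible kernels is admissible. Its frequencies involve only proper subsets of $S$, so generically they differ from $\pm k_S$ and $\pm c_sk_S$.

If $f=e^{i\omega\eta}g$ with $g\in\cO^p$ and $\omega\neq\pm\kappa k$, then Eq.~\eqref{osc} has a solution
\begin{align}
y=e^{i\omega\eta}\hat g,\qquad \hat g-\frac{g}{\kappa^2k^2-\omega^2}\in\cO^{p-1}.
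\label{estF}
\end{align}
To see this, note that the operator acts on $\hat g$ as $\kappa^2k^2-\omega^2$ plus terms that lower $p$ by one. Iterating $j$ times leaves a source in $\cO^{p-j}$. For large $j$ it is removed by integrating the Green's function from $\eta=\infty$, with a correction that is $O(\eta^{p-j+1})$ together with its derivatives. The result is independent of $j$, because no homogeneous solution decays, and Eq.~\eqref{estF} follows. By induction, all Newtonian kernels are admissible, and
\begin{align}
ah_S^{\rm N}={\cal A}_+u_++{\cal A}_-u_-+(\text{terms with }\omega\ne\pm k_S).
\label{free}
\end{align}
The first two terms are the free wave. These estimates are uniform on compact sets of generic momenta.

\emph{Growth at all orders.} Let $\lambda\ge0$ and $\mu:=b+\lambda$. We now show that
\begin{align}
\theta_S\lesssim\eta^{m\lambda-\mu},\qquad \Phi_S,\Psi_S,V_S\lesssim\eta^{m\lambda-\mu-2},\qquad h_S\lesssim\eta^{m\lambda-\mu-1},
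\label{bounds}
\end{align}
with the same bounds for all time derivatives, in each of the following cases:
\begin{align}
\begin{array}{ll}
\text{at fixed generic momenta,} & \text{if } \mu\ge0;\\
\text{in mean square,} & \text{if } \mu\ge1/2 \text{ and } \lambda>0;\\
\text{uniformly on } D_S, & \text{if } \mu=1.
\end{array}
\label{cases}
\end{align}
In the first case the bound means that every $f_\omega$ lies in the corresponding $\cO^p$.

For $m=1$ this is the linear solution, $\theta\sim\eta^{-b}$ and $\Psi\sim\eta^{-2-b}$. If it holds for all proper subsets, then Eq.~\eqref{structure} gives $\cN\lesssim\eta^{m\lambda-2\mu-2}$. Thus $f\lesssim\eta^{(m-1)\lambda-\mu}$ for $\Psi$, and $f$ is smaller by one more power of $\eta$ for $h$. In the three cases, Eqs.~\eqref{estF}, \eqref{estL}, and~\eqref{estU} respectively give $y,y'\lesssim\eta^{(m-1)\lambda}$. This is the claim for $\Psi$ and $h$. Higher derivatives follow by differentiating Eq.~\eqref{osc}, and $\Phi$, $V$, and $\theta$ follow from Eq.~\eqref{constraints}.

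Applying Eq.~\eqref{estL} once more to $h$, we find
\begin{align}
E_{\rm N}\lesssim1+\int_{\eta_0}^\eta s^{2(n-1)\lambda-2\mu-2}\,\D s.
\label{ENup}
\end{align}
For $w\le1/9$ we have $b\ge1/2$, so $\lambda$ can be arbitrarily small. For $w>1/9$ we take $\lambda=1/2-b$. The outcome is governed by the exponent
\begin{align}
p_n:=(n-1)\left(\frac12-b\right)-1.
\end{align}
Namely, $E_{\rm N}$ is bounded for $p_n<0$, is $O(\ln\eta)$ for $p_n=0$, and is $O(\eta^{2p_n})$ for $p_n>0$.

\emph{The growth is attained.} Let $w<1$ and $p_n>0$, which imply $n\ge3$ and $c_s>1/3$. We say that the band \emph{contains the sound resonance} if
\begin{align}
{\cal P}(q_*)>0\quad\text{and}\quad W(nc_sq_*)>0\quad\text{for some } q_*,
\label{res}
\end{align}
and $k_0/q_*$ is sufficiently small. This holds for the total energy density, $W=1$, once $k_0$ is small. The wavenumbers $nc_sq_*$ are those of the higher peaks seen in the simulations of Ref.~\cite{Ning}. We show that $E_{\rm N}\gtrsim\eta^{2p_n}$ under this condition. The mechanism is the collinear resonance familiar from acoustic turbulence~\cite{ZS,Newell}.

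Divide the momenta into two groups $I_1$ and $I_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. For a small fixed $\epsilon$, consider the region in which
\begin{itemize}
\item all $q_i$ lie in a small fixed neighborhood of $q_*$;
\item in each group, all directions lie within an angle $\epsilon\eta^{-1/2}$ of the first one;
\item $|c_s(k_{I_1}+k_{I_2})-k_{1\cdots n}|\le\epsilon^2/\eta$.
\end{itemize}
Since $1<nc_s<n$, the last condition fixes the angle between the groups at a value bounded away from $0$ and $\pi$. The region lies in $D_{1\cdots n}$, the weight in Eq.~\eqref{E} is bounded below on it, and its volume is of order $\eta^{-(n-1)}$.

We follow the solution over $\eta_0\le s\le\eta$, using the uniform bounds with $\lambda=1-b$. Fix $0<\nu<\min(\lambda,1)$. For $v=s^b\theta$, Eq.~\eqref{fluid} becomes
\begin{align}
v_S''+c_s^2k_S^2v_S=(1-w)s^{-b}\left[(\nabla v)^2\right]_S'+O(s^{(m-1)\lambda-2}).
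\end{align}
Define amplitudes by $v_S=\sum_{\sigma=\pm}\alpha_S^\sigma e^{i\sigma c_sk_Ss}$ and $v_S'=\sum_\sigma i\sigma c_sk_S\alpha_S^\sigma e^{i\sigma c_sk_Ss}$. Then
\begin{align}
\frac{\D\alpha_S^\sigma}{\D s}=-\frac{1-w}{2s^b}\sum_{I\sqcup J=S}\sum_{\sigma',\sigma''}\sigma\,\bm k_I\cdot\bm k_J\,\frac{\sigma'k_I+\sigma''k_J}{k_S}\,\alpha_I^{\sigma'}\alpha_J^{\sigma''}e^{ic_s(\sigma'k_I+\sigma''k_J-\sigma k_S)s}+O(s^{(m-1)\lambda-2}).
\label{alpha}
\end{align}
We have $\alpha_S\lesssim s^{(m-1)\lambda}$ and $\alpha_S'\lesssim s^{(m-1)\lambda-1}$. By an integration by parts, a term whose frequency is bounded away from zero contributes only $O(s^{(m-1)\lambda-\nu})$ to $\alpha_S$.

If $S$ lies within one group, the only other terms have $\sigma'=\sigma''=\sigma$, and their phases are $O(\epsilon^2)$. Induction then gives
\begin{align}
\alpha_S^+=(-1)^{m-1}C_S\,s^{(m-1)\lambda}\left[1+O(\epsilon^2)+O(s^{-\nu})\right]\prod_{i\in S}\alpha_i^+(\infty),\qquad
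C_S=\frac{1-w}{2(m-1)\lambda}\sum_{I\sqcup J=S}k_Ik_JC_IC_J,
\label{burgers}
\end{align}
with $C_{\{i\}}=1$. All $C_S$ are positive, and $\alpha_i^+(\infty)\ne0$ for the regular mode. If $S$ meets both groups, then $\alpha_S=O(s^{(m-1)\lambda-\nu})$. Indeed, in each term of Eq.~\eqref{alpha}, either $I$ or $J$ also meets both groups and induction applies, or $\bm k_I$ and $\bm k_J$ are far from collinear and the term oscillates.

For the tensor modes, Eq.~\eqref{estU} improves the bound~\eqref{bounds} to $ah_S\lesssim s^{(m-1)\lambda-\nu}$. Let $e_{ij}$ be a polarization tensor with $e_{ij}k_{I_1}^ik_{I_1}^j\neq0$. The corresponding component of $y=ah_{1\cdots n}$ obeys
\begin{align}
y''+k^2y=12(1+w)(1+b)^2s^{-1-b}\,e_{ij}k_{I_1}^ik_{I_1}^j\,v_{I_1}v_{I_2}+O(s^{(n-1)\lambda-2-\nu}),
\end{align}
where all other splittings are included in the error. The term $\alpha_{I_1}^+\alpha_{I_2}^+$ resonates with $e^{iks}$ up to a phase $O(\epsilon^2)$, and the remaining terms do not. By Eq.~\eqref{burgers}, it has size $s^{(n-1)\lambda-2}$ and a nearly constant phase. Moreover, $(n-1)\lambda-1=p_n+(n-1)/2>1$, so late times dominate its integral. For small $\epsilon$ and large $\eta$ we obtain $|y|+|y'|\gtrsim\eta^{(n-1)\lambda-1}$ throughout the region. Squaring and multiplying by the volume gives $\eta^{2p_n}$. We have proved the following.

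\begin{result}\label{r1}
Let $0<w<1$. Then $E_{\rm N}$ is bounded if $p_n<0$, and $E_{\rm N}\lesssim\ln\eta$ if $p_n=0$. If $p_n>0$ and the band contains the sound resonance, then $\eta^{2p_n}\lesssim E_{\rm N}\lesssim\eta^{2p_n}$.
\end{result}

\subsection{Comoving and Other Gauges versus Newtonian Gauge}

We call a gauge admissible if its kernels $T_S$ and $\xi_S$ are admissible. For the uniform curvature gauge this follows from Eq.~\eqref{recursion}. The comoving and uniform density gauges have
\begin{align}
T_S=-\theta_S+\cdots\qquad\text{and}\qquad T_S=-\delta\rho_S/\bar\rho'+\cdots,
\end{align}
respectively, with $\xi_S=L_2(Z_S)$. The dots are products of lower-order kernels, so these gauges are admissible by induction. The synchronous gauge has
\begin{align}
(aT_S)'=-a\Phi_S+\cdots,\qquad \xi_S'=i\bm k_ST_S-V_S+\cdots.
\end{align}
Time integration preserves the form~\eqref{adm}, with the integration constants appearing at $\omega=0$. This gauge is therefore admissible for any choice of its residual freedom.

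In an admissible gauge, the shift~\eqref{shift} is a sum of products of at least two admissible kernels. It may grow, but it contains neither of the frequencies $\pm k_S$. Thus Eq.~\eqref{free} holds with the same ${\cal A}_\pm$. Let $g$ be smooth, with compact support in $(0,\infty)$ and unit integral. Repeated integration by parts shows that averaging against $g$ removes every term of nonzero frequency, whatever its power of $\eta$.

\begin{result}\label{r2}
For every $n\ge2$ and generic momenta, the free-wave amplitudes
\begin{align}
{\cal A}_\pm=\lim_{L\to\infty}\int\frac{\D\eta}{L}\,g(\eta/L)\,e^{\mp ik\eta}\,a\,h^{\rm G}_{1\cdots n}(\eta)
\end{align}
exist and are the same in all admissible gauges.
\end{result}

For $n=2$ this reproduces the invariance found in Ref.~\cite{Lu26}. As there, the idea is that of the equivalence theorem for field redefinitions~\cite{KOS}. Result~\ref{r2} also holds for irrotational dust. In that case Eq.~\eqref{eqPsi} is solved by two time integrations and $\delta\rho$ follows from the Hamiltonian constraint, so all kernels are again admissible.

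\subsection{Uniform Curvature Gauge versus Newtonian Gauge}

We now compare the full tensor perturbations and write $\Delta h=h^{\rm U}-h^{\rm N}$. In each of the cases~\eqref{cases}, induction in Eq.~\eqref{recursion} gives
\begin{align}
T_S\lesssim\eta^{m\lambda-\mu-1},\qquad \xi_S,\ Z_S\lesssim\eta^{m\lambda-2\mu-2}.
\label{Tbounds}
\end{align}
Indeed, every term of $Z_S$ has at least two factors, and each factor is at most of the size stated for $T$. The first equation in~\eqref{recursion} then bounds $T_S/\eta$ by $\eta^{m\lambda-\mu-2}$. Hence
\begin{align}
a\,\Delta h_{1\cdots n},\ a\,\Delta h'_{1\cdots n}\lesssim\eta^{(n-2)\lambda-1-b}.
\label{diff}
\end{align}

\subsubsection{Fixed momenta}

For $w\le1/3$ we may take $\lambda=0$, so $a\Delta h$ decays as $\eta^{-1-b}$ at every order. For $w>1/3$ we take $\lambda=-b\in(0,1/2]$ and $\mu=0$. Let us show that Eq.~\eqref{diff} is then saturated.

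A homogeneous solution of order $m\ge2$ is smaller than the bound~\eqref{bounds} by $\eta^{-(m-1)\lambda}$, and the forced part of $h$ is smaller by $\eta^{-1}$. Up to relative errors $O(\eta^{-\lambda})$ we may drop both. What remains of $\theta$, $\Psi$, and $T$ is driven by the linear sound waves alone. Therefore
\begin{align}
a\,\Delta h_{1\cdots n}=\eta^{(n-1)\lambda-1}\left[\sum_{\sigma}{\cal D}_\sigma e^{i\omega_\sigma\eta}+O(\eta^{-\lambda})\right],\qquad \omega_\sigma=c_s\sum_i\sigma_iq_i,\quad\sigma_i=\pm1,
\label{lead}
\end{align}
and this formula may be differentiated in time.

The coefficients are found by keeping the leading power of $\eta$ in each equation. The fluid then obeys Eq.~\eqref{flatfluid}, and the Hamiltonian constraint becomes
\begin{align}
\nabla^2\Psi=\frac32\cH^2\delta_E,\qquad 1+\delta_E=Y^{(1+w)/2w}\left[\frac{(1+w)(1+\theta')^2}{Y}-w\right].
\end{align}
In Eq.~\eqref{log} we may drop $M$ and linearize the logarithm. We apply the operator $X_{ij}\mapsto\partial_i\partial_jX_{ij}-\nabla^2X_{ii}$, which annihilates TT tensors and symmetrized gradients. With $T=\cH\tau$ this gives
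\begin{align}
4\nabla^2\tau+(\nabla^2\tau)^2-\partial_i\partial_j\tau\,\partial_i\partial_j\tau=6\delta_E,\qquad \Delta h_{ij}=-\cH^2[\partial_i\tau\partial_j\tau]^{\rm TT}.
\label{hessian}
\end{align}
Let ${\cal D}_n$ be the coefficient in Eq.~\eqref{lead} with all $\sigma_i=-1$. It is analytic on the connected set where no $k_S$ vanishes and no two momenta are parallel. To show that it is nonzero almost everywhere, it is enough to show that it does not vanish identically.

For $w<1$ we use induction. First, ${\cal D}_2\propto[q_1^iq_1^j]^{\rm TT}\tau_1\tau_2\neq0$. Next, the quadratic term of Eq.~\eqref{flatfluid} gives, for the pair $S=\{n-1,n\}$,
\begin{align}
\theta_S\propto\frac{(1-w)(q_{n-1}+q_n)\,\bm q_{n-1}\cdot\bm q_n}{(q_{n-1}+q_n)^2-k_S^2}\,\theta_{n-1}\theta_n.
\end{align}
This has a pole when the two momenta point in the same direction. If the other momenta are generic, no other denominator vanishes in that limit. At the pole, $\theta_S$ is a free sound wave of momentum $\bm k_S$, and it enters the recursion exactly as a first-order wave does. The residue of ${\cal D}_n$ is thus a nonzero multiple of ${\cal D}_{n-1}(\bm q_1,\dots,\bm q_{n-2},\bm k_S)$, and ${\cal D}_n\not\equiv0$.

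For $w=1$, Eq.~\eqref{flatfluid} is linear and $1+\delta_E=(1+\theta')^2+(\nabla\theta)^2$. The only denominators are now the $k_S^2$, so ${\cal D}_n$ extends analytically to parallel momenta. Take $\bm q_1,\dots,\bm q_{n-1}$ along the positive $z$ axis, and let $u\in(-1,1)$ be the cosine of the angle between $\bm q_n$ and that axis. Denote by $\zeta$ the sum of the first $n-1$ waves in $\theta'$, and by $\zeta_n$ the last one. To first order in $\zeta_n$,
\begin{align}
\delta_E=2\zeta(1+\zeta)+2\zeta_n[1+(1+u)\zeta].
\end{align}
Write $\tau=\tau^{(0)}+\tau^{(1)}$, with $\tau^{(1)}$ linear in $\zeta_n$. Equation~\eqref{hessian} gives $\partial_z^2\tau^{(0)}=3\zeta(1+\zeta)$ and
\begin{align}
4\nabla^2\tau^{(1)}+6\zeta(1+\zeta)(\partial_x^2+\partial_y^2)\tau^{(1)}=12\zeta_n[1+(1+u)\zeta].
\end{align}
For $q_n\to\infty$, the derivatives here act only on $\zeta_n$, and the equation becomes algebraic. Transversality gives $e_{ij}\partial_i\tau\partial_j\tau=-2e_{zz}\tau^{(1)}\partial_z^2\tau^{(0)}$ for the kernel in question, and $e_{zz}\ne0$ for one polarization. With the amplitude of $\zeta_n$ held fixed, the limit of $q_n^2{\cal D}_n$ is therefore a nonzero multiple of the coefficient of $\zeta^{n-1}$ in
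\begin{align}
\frac{\zeta(1+\zeta)[1+(1+u)\zeta]}{1+\frac32(1-u^2)\zeta(1+\zeta)}.
\end{align}
This coefficient is a polynomial in $u$ with leading term $(3u^2/2)^{n-2}$. Again ${\cal D}_n\not\equiv0$.

The frequencies $\omega_\sigma$ are generically distinct, so the terms in Eq.~\eqref{lead} cannot cancel. The difference decays precisely when $(n-1)\lambda<1$.

\begin{result}\label{r3}
Let $0<w\le1$ and $n\ge2$. For almost all momenta, $a(h^{\rm U}-h^{\rm N})_{1\cdots n}\to0$ as $\eta\to\infty$ if and only if
\begin{align}
w<\frac{n}{3(n-2)}.
\end{align}
\end{result}

For $n=2$ the right-hand side is infinite, and we recover the relation found in Refs.~\cite{TK,DS}. For $n=3,4,5$ the thresholds are $1$, $2/3$, and $5/9$. The kernels agree at all orders if and only if $w\le1/3$.

\subsubsection{Energy density for $w<1$}

We now use Eq.~\eqref{diff} in mean square. For $w\le1/9$, a small $\lambda$ gives $\sqrt{E[\Delta h]}\lesssim\eta^{-1/2}$ at every order. For $w>1/9$, the choice $\lambda=1/2-b$ gives
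\begin{align}
\sqrt{E[\Delta h]}\lesssim\eta^{p_n-1/2}.
\label{diffL2}
\end{align}
This tends to zero if $p_n<1/2$. When $p_n>0$, it is smaller by $\eta^{-1/2}$ than the lower bound on $\sqrt{E_{\rm N}}$ in Result~\ref{r1}. The triangle inequality gives our main result.

\begin{result}\label{r4}
Let $0<w<1$ and $n\ge2$. If $p_n>0$, assume that the band contains the sound resonance. Then
\begin{align}
\left|\sqrt{E_{\rm U}}-\sqrt{E_{\rm N}}\right|\lesssim\eta^{-1/2}\left(1+\sqrt{E_{\rm N}}\right).
\label{main}
\end{align}
In particular, $E_{\rm U}-E_{\rm N}\to0$ for $p_n\le0$, and $E_{\rm U}/E_{\rm N}=1+O(\eta^{-1/2})$ for $p_n>0$. For an arbitrary band, the left-hand side of Eq.~\eqref{main} tends to zero whenever $w<(n+2)/[9(n-2)]$.
\end{result}

In a radiation-dominated universe, $p_n=(n-3)/2$. The third-order energy densities thus agree in every band. For $n\ge4$, in a band containing the resonance, both grow as $\eta^{n-3}$ and their ratio tends to one.

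Results~\ref{r3} and~\ref{r4} are compatible. For $w>1/3$ and large $n$, the two kernels differ at almost every fixed momentum. The energy, however, is dominated by a shrinking neighborhood of the resonances. There the GWs accumulate over time, whereas the gauge term depends only on the instantaneous fields.

\subsubsection{Energy density for $w=1$}

For a stiff fluid the acoustic coupling in Eq.~\eqref{fluid} vanishes, and the Newtonian gauge obeys stronger bounds. The variable $Q=\cH\theta$ is proportional to $\delta\phi$, and $T^\mu{}_\nu$ is quadratic in $\partial\phi$. We may therefore regard $\cN$ as a sum of terms~\eqref{N} with factors $\gamma$ and $Q$ and with $r\ge0$. The Klein--Gordon equation is
\begin{align}
Q''+2\cH Q'+k^2Q=\cH(\Phi'+3\Psi')+\cN,
\label{KG}
\end{align}
and every nonlinear term in it contains $\gamma$. For $R=\Psi+Q$, the sum of Eqs.~\eqref{eqPsi} and~\eqref{KG}, and Eq.~\eqref{ham}, give
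\begin{align}
R''+2\cH R'+k^2R=\cN,\qquad k^2\Psi+3\cH R'=\cN.
\label{Req}
\end{align}
We repeat the induction of Sec.~IV\,A with $y=aR$ and $y=ah$, where $a=\eta^{1/2}$. For any small $\epsilon>0$, the bound $\eta^{m\epsilon-1/2}$ on all kernels implies $\cN\lesssim\eta^{m\epsilon-1}$ in mean square, and Eq.~\eqref{estL} reproduces the bound. At generic momenta, Eq.~\eqref{estF} allows $\epsilon=0$. Hence
\begin{align}
E_{\rm N}\lesssim\eta^{2n\epsilon},\qquad ah^{\rm N}_{1\cdots n}=\sum_\pm{\cal A}_\pm e^{\pm ik\eta}+O(\eta^{-1/2})\quad\text{at generic momenta}.
\label{stiffN}
\end{align}

For $n=2$, Eqs.~\eqref{diffL2} and~\eqref{stiffN} give $E_{\rm U}-E_{\rm N}\to0$. For $n\ge3$, we integrate the square of Eq.~\eqref{lead}, with $\lambda=1/2$, over a compact set of generic momenta. The phases $\omega_\sigma-\omega_{\sigma'}$ have nonzero gradients, so the cross terms vanish at late times by the Riemann--Lebesgue lemma. Thus $E[\Delta h]\gtrsim\eta^{n-3}$. For $n\ge4$ this dominates $E_{\rm N}$.

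The marginal case $n=3$ requires that $a\Delta h$ be uniformly bounded and that $E_{\rm N}$ be bounded. At first order, $Q,T\lesssim\eta^{-1/2}$ and $\gamma\lesssim\eta^{-3/2}$. At second order $\cN\lesssim\eta^{-1}$, so Eqs.~\eqref{estU}, \eqref{Req}, and~\eqref{recursion} give, uniformly,
\begin{align}
R,\ h,\ T\lesssim1,\qquad \Phi,\ \Psi,\ V,\ \xi\lesssim\eta^{-1}.
\end{align}
Every term of $Z_{123}$ contains a first-order factor, so $a\Delta h_{123}$ and $a\Delta h_{123}'$ are uniformly bounded.

The right-hand side of Eq.~\eqref{KG} is $O(\eta^{-2})$ through second order. For $m\le2$, this implies $Q_S=\eta^{-1/2}\sum_\pm c_\pm e^{\pm ik_S\eta}+O(\eta^{-1})$ with bounded $c_\pm$. The third-order tensor source is then $12[\partial_iQ\partial_jQ]^{\rm TT}$, evaluated on these free waves, plus products of size $O(\eta^{-3/2})$. By Eq.~\eqref{estL}, the latter contribute a bounded amount to $E_{\rm N}$. Up to bounded terms, the former contributes to $ah$ through
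\begin{align}
e_{ij}k_I^ik_I^j\int_{\eta_0}^\eta s^{-1/2}e^{i\varpi s}\,\D s,\qquad \varpi=\pm k_I\pm k_J\pm k.
\end{align}
The integral is $O(|\varpi|^{-1/2})$. The prefactor is bounded by a constant times the squared area of the triangle with sides $k_I$, $k_J$, and $k$, which is $O(|\varpi|)$ by Heron's formula. Thus $E_{\rm N}$ is bounded.

Finally, $E_{\rm U}-E_{\rm N}$ is the sum of $E[\Delta h]$ and a cross term. By the two bounds just proved, a set of momenta of volume $\epsilon$ contributes $O(\epsilon^{1/2})$ to it. On a compact set of generic momenta we use Eqs.~\eqref{lead} and~\eqref{stiffN}. The cross term vanishes there at late times, since the phases $\omega_\sigma\pm k$ also have nonzero gradients almost everywhere. Letting $\epsilon\to0$, we obtain the following.

\begin{result}\label{r5}
Let $w=1$. For $n=2$, $E_{\rm U}-E_{\rm N}\to0$. For $n=3$, $E_{\rm N}$ is bounded and
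\begin{align}
\lim_{\eta\to\infty}(E_{\rm U}-E_{\rm N})=\frac1{3!}\int_{D_{123}}\prod_{i=1}^3\left[\frac{\D^3q_i}{4\pi q_i^3}{\cal P}(q_i)\right]W(k)\sum_\sigma(\omega_\sigma^2+k^2)|{\cal D}_\sigma|^2>0.
\end{align}
For $n\ge4$, $E_{\rm U}\gtrsim\eta^{n-3}$, whereas $E_{\rm N}$ grows more slowly than any positive power of $\eta$.
\end{result}

Equation~\eqref{stiffN} shows that the Newtonian kernel approaches the free wave at every order. The excess therefore belongs to the uniform curvature slicing. Its defining condition~\eqref{hessian} is nonlinear in the density contrast, which grows as $\eta^{1/2}$.

\section{Concluding Remarks}

We have compared scalar-induced GWs in different gauges at every order $n$ of perturbation theory, with the following conclusions.
(i) The free wave is the same in the Newtonian, comoving, uniform curvature, uniform density, and synchronous gauges, for $0\le w\le1$.
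(ii) At fixed momenta and for $w>0$, the full Newtonian and uniform curvature kernels agree at late times if and only if $w<n/[3(n-2)]$.
(iii) For $0<w<1$, the energy densities~\eqref{E} in these two gauges agree at all orders in bands containing the sound resonance, and in all bands if $w<(n+2)/[9(n-2)]$.
(iv) For $w=1$ they agree only at second order.
At wavenumbers that fewer than $n$ scalar modes cannot reach, the statements about the energy concern the complete leading-order spectrum. For example, the spectrum between $2K$ and $3K$ is the same in the two gauges for radiation, but not for a stiff fluid.

These results have three limitations. First, they concern the coefficients of the perturbation series at fixed order. The secular growth in Result~\ref{r1} shows that these coefficients are not uniformly bounded in time, and we make no claim about the regime in which shocks form~\cite{Pen}. Second, we have not treated terms with contractions inside a single $h$, such as the correlation of the second- and fourth-order waves. They enter at the same power of ${\cal P}$ as the terms considered here, except at the high wavenumbers just mentioned. Third, away from those wavenumbers we have kept an infrared cutoff on the intermediate momenta. Including the remaining contractions and removing the cutoff would extend (iii) to the full spectrum at each order in ${\cal P}$.

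\end{document}
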